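\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\R}{\mathbb{R}}

\title{Complex solitons: real energies from regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine whether the absence of singularities forces a complex soliton solution to have real energy, when no $\PT$-symmetry is assumed and the wave numbers are arbitrary complex numbers. For the sine-Gordon equation it does. Every regular multi-soliton solution, and every solution that does not radiate, has real energy and momentum. The multi-soliton statement extends to affine Toda field theories. The mechanism is not a hidden $\PT$-symmetry, since none of the higher sine-Gordon charges needs to be real. For the Korteweg-de Vries and modified Korteweg-de Vries equations the answer is negative. Every complex number is the energy of a bounded regular multi-soliton solution, and any finite number of higher charges can be prescribed along with it.
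\end{abstract}

\section{Introduction}

$\PT$-symmetry is the usual explanation for the real energies of complex solutions to nonlinear wave equations. When the Hamiltonian density evaluated on a solution satisfies $\mathcal H(x)^*=\mathcal H(-x)$, its imaginary part drops out of
\begin{equation}
E=\int_{-\infty}^{\infty}\mathcal H\,dx ,
\end{equation}
as noted in \cite{AF}. Cen and Fring \cite{CF} constructed complex one and two-soliton solutions to the Korteweg-de Vries (KdV), modified KdV (mKdV) and sine-Gordon equations whose energies are real although this symmetry is broken. They traced this to shifts in space and time that restore the symmetry. The argument was subsequently extended to degenerate solutions \cite{CoF,CCF2}, and to all charges of the KdV $N$-soliton solutions \cite{CCF}. Real energies and charges are also known for the complex solitons of affine Toda theories \cite{Hol,OTU,Free,CFT}.

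These results concern real wave numbers, or special complex configurations such as breathers. General complex wave numbers were left aside in \cite{CF}, where it is pointed out that the real energies found for some of them in \cite{CFB} lack an explanation. Such wave numbers typically produce singularities \cite{SYZ}. Singularities also occur for other complex solutions \cite{BW,KS}, and for solitons with unpaired eigenvalues in nonlocal equations \cite{Yang}. We call a solution \emph{regular} when it is smooth for all real values of space and time, and ask whether regularity alone makes the energy real.

The purpose of this note is to settle this question for the multi-solitons of all three equations treated in \cite{CF}. We prove the following.
\begin{itemize}
\item[\textbf{A.}] \emph{Every regular complex sine-Gordon multi-soliton solution has real energy and momentum, with $E>|P|$. The number of solitons and their complex wave numbers are arbitrary, and degeneracies are allowed. Without any soliton Ansatz, every complex solution that is non-radiating in the sense of \eqref{nonrad} has real energy and momentum, with $E\ge|P|$.}
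\item[\textbf{B.}] \emph{A linear combination of the sine-Gordon charges is real on all regular multi-soliton solutions only if it is a real combination of $E$ and $P$.}
\item[\textbf{C.}] \emph{For the KdV and mKdV equations, any finite number of the charges above the lowest one take any prescribed complex values on some bounded regular multi-soliton solution. In particular, every complex number occurs as an energy.}
\end{itemize}
Thus in the relativistic case a hypothesis on the parameters is replaced by the mere absence of singularities, while for the other two equations this is impossible.

Section 2 starts with the tools common to all cases. We prove C in sections 2.1 and 2.2, and A and B in section 2.3. Section 2.4 treats the affine Toda theories, and section 3 contains our conclusions.

\section{Regular complex multi-soliton solutions}

Hirota's $N$-soliton solutions \cite{Hirota} to all three equations are built from the polynomial
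\begin{equation}
F(z)=\sum_{S\subset\{1,\dots,N\}}A_S\,z^S,\qquad z^S=\prod_{j\in S}z_j,\qquad A_S=\prod_{\substack{j,l\in S\\ j<l}}A_{jl},\qquad A_{jl}=\Big(\frac{k_j-k_l}{k_j+k_l}\Big)^2 ,
\end{equation}
through the functions
\begin{equation}
\tau_\pm=F(\pm iz),\qquad z_j=e^{\eta_j},\qquad \eta_j=p_jX+q_jT+\mu_j .\label{tau}
\end{equation}
Here $X,T$ are space and time, and $p_j=p(k_j)$, $q_j=q(k_j)$ encode the dispersion relation. The $\mu_j$ are arbitrary complex numbers and the $k_j$ are distinct complex numbers with $\Re k_j>0$, which gives $\Re p_j>0$ in all cases. The standard relations between $\tau_\pm$ and the fields are algebraic identities in $k_j$ and $z_j$, so they hold for complex parameters.

Degenerate solutions \cite{CoF,CCF2}, in which $k_j$ occurs $N_j$ times, are limits of these. Their $\tau$-functions have the form
\begin{equation}
\tau=\sum_{0\le n_j\le N_j}P_n(X,T)\,e^{\sum_j n_j\eta_j},\label{gen}
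\end{equation}
where the $P_n$ are polynomials that reduce to nonzero constants when every $n_j$ equals $0$ or $N_j$. The charges will all be expressed through
\begin{equation}
s_m=\sum_jN_jk_j^m,\qquad m\text{ odd}.
\end{equation}
We assign to each soliton a real velocity $c_j$ and a real internal frequency $\omega_j$ by writing
\begin{equation}
\eta_j=p_j(X-c_jT)+i\omega_jT+\mu_j,\qquad c_j=-\frac{\Re q_j}{\Re p_j},\qquad \omega_j=\Im(q_j+c_jp_j).
\end{equation}

We first derive a necessary condition for regularity. The argument is of the type used in the theory of mean motions \cite{JT}.

\begin{lemma}\label{bal}
If a function of the form \eqref{gen} with $\Re p_j>0$ has no zeros for real $X,T$, then
\begin{equation}
\sum_{j:\,c_j=c}N_j\omega_j=0\qquad\text{for every }c\in\R.\label{balance}
\end{equation}
\end{lemma}

\begin{proof}
Take $h>0$ smaller than the distance from $c$ to all other velocities, and consider the rays $X=(c\pm h)T$, $T\ge0$. On each ray one term of \eqref{gen} dominates exponentially. It has $n_j=N_j$ for $c_j<c\pm h$ and $n_j=0$ otherwise, so its coefficient is a nonzero constant. The increments of $\arg\tau$ along the two rays up to time $T$ therefore differ by
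\begin{equation}
T\sum_{j:\,c_j=c}N_j\omega_j+O(hT)+O_h(1),\label{incr}
\end{equation}
where only the last constant depends on $h$. As $\tau$ has no zeros, \eqref{incr} is also the increment of $\arg\tau$ along the segment of length $2hT$ that joins the rays at time $T$.

On this segment $\Re\tau$ solves a linear differential equation in $X$ with constant coefficients independent of $T$. A nontrivial solution of such an equation has a uniformly bounded number of zeros in an interval of unit length. Between consecutive zeros of $\Re\tau$ the argument changes by at most $\pi$, and it is constant if $\Re\tau$ vanishes identically. Hence \eqref{incr} is $O(1+hT)$. We divide by $T$, let $T\to\infty$, and then let $h\to0$.
\end{proof}

To construct solutions we need a quantitative notion of regularity. With $\|F\|=\sum_S|A_Sz^S|$, we call \eqref{tau} \emph{$\delta$-regular} if
\begin{equation}
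|\tau_\pm|\ge\delta\|F\|\qquad\text{for all real }X,T .
\end{equation}
All derivatives of $\ln\tau_\pm$ are then bounded on $\R^2$, and those of order at least two decay exponentially in $X$ at each time. The property is preserved, with the same $\delta$, under complex conjugation of all parameters. It is also preserved under $k_j\to\lambda k_j$ with $\lambda>0$, which amounts to a linear change of $X,T$.

Solutions on very different scales can be combined.

\begin{lemma}\label{sup}
Let $K',K''$ be compact subsets of the right half-plane. Take a $\delta'$-regular solution with wave numbers in $K'$ and a $\delta''$-regular one with wave numbers in $\lambda K''$. The solution formed from both sets of parameters is $\delta'\delta''/3$-regular for all $\lambda$ below a threshold that depends only on $K',K'',\delta',\delta''$ and the numbers of solitons.
\end{lemma}

\begin{proof}
Each monomial of $F$ is the product of a monomial of $F'$, a monomial of $F''$, and factors $A_{jl}=1+O(\lambda)$. For small $\lambda$ the product of these factors differs from $1$ by at most $\delta'\delta''/2\le1/2$. Thus $|\tau_\pm|\ge\frac12\delta'\delta''\|F'\|\|F''\|$ and $\|F\|\le\frac32\|F'\|\|F''\|$.
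\end{proof}

We also need a uniform version of the well-known regularity of the real mKdV solitons and breathers \cite{Wad}.

\begin{lemma}\label{real}
If the set of pairs $(k_j,e^{\mu_j})$ is invariant under complex conjugation, the solution is $\delta$-regular, with $\delta$ locally uniform in the wave numbers.
\end{lemma}

\begin{proof}
By Cauchy's determinant formula $F(\pm iz)=\det(1\pm iH)$, where $H$ is the finite rank operator on $L^2(0,\infty)$ with kernel $\sum_j2k_jz_je^{-k_j(y+y')}$. This kernel is real and symmetric, so $|F(\pm iz)|\ge1$.

Suppose that $|F(\pm iz)|/\|F\|\to0$ along a sequence of such data whose wave numbers converge to distinct limits. Along a subsequence each $z_j$ converges or tends to infinity. The set $S$ of indices of the second kind is invariant under conjugation. After division by $|A_Sz^S|$, numerator and denominator converge to the corresponding expressions for the indices $j\notin S$, with $z_j$ replaced by $z_j\prod_{l\in S}A_{jl}$. These data are again invariant under conjugation. So the numerator has a limit of at least $1$ and the denominator has a finite limit, which is a contradiction.
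\end{proof}

\subsection{The complex Korteweg-de Vries equation}

The equation $u_t+6uu_x+u_{xxx}=0$ is solved by $u=2(\ln\tau_+)_{xx}$, with $(X,T)=(x,t)$, $p=k$ and $q=-k^3$. A zero of $\tau_+$ produces a double pole, so $u$ is regular exactly when $\tau_+$ has no real zeros.

The conserved densities are the Lenard polynomials, defined by $R_0=u$ and $\partial_xR_{n+1}=(\partial_x^3+4u\partial_x+2u_x)R_n$. On multi-soliton solutions they are total derivatives \cite{Dickey},
\begin{equation}
R_n[u]=2\partial_x\sum_jk_j^{2n+1}\frac{\partial\ln\tau_+}{\partial\mu_j},\qquad\text{so that}\qquad\int_{-\infty}^\infty R_n[u]\,dx=2s_{2n+1}\label{charges}
\end{equation}
for regular $u$. For $n=0$ and $n=2$ we obtain the mass and the energy,
\begin{equation}
\int u\,dx=2s_1,\qquad E=\int\Big(\frac12u_x^2-u^3\Big)dx=-\frac{s_5}{5}.
\end{equation}
Every term of $R_n$ contains an even number of derivatives, so $\PT$-symmetry makes all $s_m$ real.

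For $k=k_R+ik_I$ we have $c=k_R^2-3k_I^2$ and $\omega=-2k_I(c+4k_I^2)$. At fixed $c$ the frequency is an odd and injective function of $k_I$. If at most two non-real wave numbers share any velocity, \eqref{balance} therefore forces them into conjugate pairs, and all charges are real. A regular solution with complex charges must contain a larger bound state.

\subsubsection{Regular solutions with unpaired wave numbers}

We build such a state from two triples of nearly equal wave numbers. Trains of this kind are known to follow the complex Toda chain \cite{GKUE}, and the functions $H_n$ below are the $\tau$-functions of one of its periodic solutions, cf.\ \cite{GEI}. The construction applies to all three equations.

Let $\kappa(\omega)$ be an analytic arc of wave numbers with a common velocity $c$, parametrized by the frequency. Fix $\omega_0$ such that $\kappa=\kappa(\omega_0)$ satisfies
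\begin{equation}
\beta:=\frac{\Im\kappa}{\Re\kappa}\ge12,\qquad d:=\frac{\kappa'(\omega_0)}{2\kappa}\ne0 .
\end{equation}
For $j=-1,0,1$ we take
\begin{equation}
k_j=\kappa(\omega_0+j\varepsilon),\quad e^{\mu_j}=\tfrac i2,\,1,\,\tfrac i2,\qquad\quad \tilde k_j=\kappa(\omega_0+2j\varepsilon)^*,\quad e^{\tilde\mu_j}=-\tfrac12,\,1,\,\tfrac12 .\label{six}
\end{equation}
The six frequencies add up to zero, but the two triples are not conjugate to each other.

\begin{lemma}\label{sixlem}
There is a $\delta>0$ such that the six-soliton solution \eqref{six} is $\delta$-regular for all sufficiently small $\varepsilon>0$.
\end{lemma}

\begin{proof}
All constants below are independent of $\varepsilon$, $X$ and $T$. We put
\[
\xi=X-cT,\qquad\sigma=\varepsilon T,\qquad Z=e^{p(\kappa)\xi+i\omega_0T}.
\]
The $A_S$ are bounded above by a constant and below by a multiple of $\varepsilon^{12}$. For $|\xi|>\varepsilon^{-1/2}$ either the constant term or the top monomial of $F$ therefore exceeds all others by a factor that tends to infinity as $\varepsilon\to0$, and the claim holds.

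For $|\xi|\le\varepsilon^{-1/2}$ we have, up to factors $1+O(\sqrt\varepsilon)$,
\[
z_j=e^{\mu_j+ij\sigma}Z,\qquad\tilde z_j=e^{\tilde\mu_j-2ij\sigma}Z^*.
\]
To the same accuracy $A_{jl}$ equals $(\varepsilon d)^2(j-l)^2$ within the first triple, $(2\varepsilon d^*)^2(j-l)^2$ within the second, and $-\beta^2$ between the triples. Collecting the monomials with $n$ factors from the first triple and $m$ from the second, we find
\begin{equation}
\begin{gathered}
\tau_\pm=\sum_{n,m=0}^3F_{nm}+O(\sqrt\varepsilon)\|F\|,\\
F_{nm}=(\pm i)^{n+m}(\varepsilon d)^{n(n-1)}(2\varepsilon d^*)^{m(m-1)}(-\beta^2)^{nm}H_n\tilde H_mZ^nZ^{*m}.
\end{gathered}
\end{equation}
Here $H_n=\sum_{|S|=n}\prod_{j<l\in S}(j-l)^2\prod_{j\in S}e^{\mu_j+ij\sigma}$. Explicitly,
\begin{equation}
H_0=1,\qquad H_1=1+iC,\qquad H_2=-(1-iC),\qquad H_3=-1,\qquad C=\cos\sigma .\label{Hn}
\end{equation}
The $\tilde H_m$ are given by the same expressions with $C$ replaced by $\tilde C=-\sin2\sigma$.

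All these functions have modulus between $1$ and $\sqrt2$. Thus $|F_{nm}|$, like every monomial contributing to it, is comparable to $W_nW_m$, where $W_n=\varepsilon^{n(n-1)}|Z|^n$. We set
\[
\ell=0\ \text{ for }|Z|\le\varepsilon^{-1},\qquad\ell=1\ \text{ for }\varepsilon^{-1}<|Z|\le\varepsilon^{-3},\qquad\ell=2\ \text{ for }|Z|>\varepsilon^{-3}.
\]
Since $W_{n+1}/W_n=\varepsilon^{2n}|Z|$, we have $W_n\le\varepsilon\max(W_\ell,W_{\ell+1})$ for $n\ne\ell,\ell+1$. So only the four terms with $n,m\in\{\ell,\ell+1\}$ matter, and
\begin{equation}
\tau_\pm=F_{\ell\ell}\,\Phi+O(\sqrt\varepsilon)\|F\|,\qquad \Phi=1\pm i\big(hY+\tilde hY^*\big)+\beta^2h\tilde h|Y|^2,\label{four}
\end{equation}
where
\[
Y=(-\varepsilon^2d^2\beta^2)^\ell Z,\qquad h=\frac{H_{\ell+1}}{H_\ell},\qquad\tilde h=4^\ell\,\frac{\tilde H_{\ell+1}}{\tilde H_\ell}.
\]
Moreover, $\|F\|$ is comparable to $|F_{\ell\ell}|(1+y)$ with $y=\beta^2|h\tilde h||Y|^2$.

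Let $\gamma\in(-\pi,\pi]$ be the argument of $h\tilde h$, and let $r=|h/\tilde h|^{1/2}$. From $|1+ye^{i\gamma}|\ge(1+y)\cos(\gamma/2)$ and $2\sqrt y\le1+y$ we obtain
\begin{equation}
|\Phi|\ge(1+y)\Big[\cos\frac\gamma2-\frac{r+r^{-1}}{2\beta}\Big].\label{bracket}
\end{equation}
The angle $\chi=\arctan C+\arctan\tilde C$ stays away from $\pm\pi/2$. Indeed, $|C\tilde C|=2\cos^2\sigma\,|\sin\sigma|\le4/(3\sqrt3)<7/9$, so that
\[
\cos\chi=\frac{1-C\tilde C}{\sqrt{(1+C^2)(1+\tilde C^2)}}>\frac19 .
\]
For $\ell=1$, \eqref{Hn} gives $\gamma=-2\chi$ and $r=1/2$, and the bracket in \eqref{bracket} exceeds $1/9-5/48=1/144$. For $\ell=0,2$ it gives $\gamma=\chi$ and $r+r^{-1}\le5$, and the bracket exceeds $1/\sqrt2-5/24$. The claim now follows from \eqref{four}.
\end{proof}

With $G_m(\omega)=\Im\kappa(\omega)^m$, the imaginary parts of the charges of this solution are
\begin{equation}
\Im s_m=\sum_{j=\pm1}\big[G_m(\omega_0+j\varepsilon)-G_m(\omega_0+2j\varepsilon)\big]=-3G_m''(\omega_0)\,\varepsilon^2+O(\varepsilon^4).\label{ims}
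\end{equation}
They are analytic functions of $\varepsilon^2$.

\subsubsection{Arbitrary complex energies from regular solutions}

For the KdV equation we use the arc of velocity $c=-3$,
\begin{equation}
\kappa=2\sinh(\zeta+i\pi/6)=\sqrt3\sinh\zeta+i\cosh\zeta,\qquad\omega=-2\cosh3\zeta,\qquad\zeta>0 .\label{arc}
\end{equation}
It has $\beta\ge12$ for small $\zeta$. In terms of $\kappa_I=\cosh\zeta$ we have $\omega=6\kappa_I-8\kappa_I^3$ and $G_5=16\kappa_I^5-60\kappa_I^3+45\kappa_I$. Hence \eqref{six} is a bounded, localized, regular solution with
\begin{equation}
\Im E=\frac{16\kappa_I^3(2\kappa_I^2-1)}{3(4\kappa_I^2-1)^3}\,\varepsilon^2+O(\varepsilon^4)\ne0 .
\end{equation}

None of the functions $G_m$ with odd $m\ge1$ is affine in $\omega$. For $m\ne3$ this follows from $G_m\sim e^{m\zeta}\sin(m\pi/6)$ as $\zeta\to\infty$. For $m=3$ it follows from $G_3=-\omega-3G_1$. By analyticity we may thus fix $\omega_0$ with $\beta\ge12$ and $G_m''(\omega_0)\ne0$ for all odd $m\ge1$. We can now prove C in the following form.

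\medskip\noindent
\emph{For every $n\ge1$, the vector $(\Im s_1,s_3,s_5,\dots,s_{2n+1})$ takes every value in $\R\times\mathbb C^n$ on $\delta$-regular solutions with at most $7(n+1)$ solitons.}
\medskip

We control the real parts with a solution of the type in Lemma \ref{real}. Let $B_N$ be the reverse Bessel polynomial of degree $N=n+1$. It is real, its zeros are simple and lie in the open left half-plane, and $B_N(w)/B_N(-w)=e^{2w}+O(w^{2N+1})$ \cite{Gross}. We write $B_N(w)=B_N(0)\prod_j(1+k_jw)$ and expand the logarithm of the last relation. This shows that the $k_j$ are distinct wave numbers in the right half-plane, closed under conjugation, with
\begin{equation}
s_1=1,\qquad s_3=\dots=s_{2n+1}=0 .
\end{equation}
The Jacobian of $(s_1,s_3,\dots,s_{2n+1})$ with respect to the $k_j$ is a nonzero multiple of the Vandermonde determinant of the $k_j^2$, so it does not vanish. The local inverse commutes with complex conjugation. Hence there is an $r_0>0$ such that all real values $|s_3|,\dots,|s_{2n+1}|<r_0$ are attained by nearby conjugation invariant sets of wave numbers. With $\mu_j=0$ these solutions are $\delta_0$-regular for a common $\delta_0$.

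We control the imaginary parts with $n+1$ copies of \eqref{six}, the $l$-th one rescaled by $\lambda_l$. We choose $1\gg\lambda_0\gg\dots\gg\lambda_n$ successively, so that Lemma \ref{sup} applies at each step and the copies together contribute less than $r_0/2$ to each of $|s_3|,\dots,|s_{2n+1}|$. By Lemma \ref{sixlem} this choice can be made independently of the small parameters $\varepsilon$ of the copies.

Given small real numbers $\nu_0,\dots,\nu_n$, we take $\varepsilon=|\nu_l|^{1/2}$ in the $l$-th copy. We conjugate that copy if $\nu_l<0$ and omit it if $\nu_l=0$. By \eqref{ims}, the imaginary parts for the combined solution are $C^1$ functions of $\nu$, with
\begin{equation}
\Im s_m=-3G_m''(\omega_0)\sum_{l}\lambda_l^m\nu_l+O(|\nu|^2).\label{lin}
\end{equation}
The matrix $(\lambda_l^m)$, $m=1,3,\dots,2n+1$, is invertible. By the inverse function theorem all sufficiently small values of $(\Im s_1,\dots,\Im s_{2n+1})$ are attained.

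Having fixed $\nu$, we adjust the conjugation invariant part so that $\Re s_3,\dots,\Re s_{2n+1}$ take any prescribed values of modulus below $r_0/2$. This does not affect the imaginary parts. A neighbourhood of the origin in $\R\times\mathbb C^n$ is therefore attained, and the scaling $s_m\to\lambda^ms_m$ yields the whole space.

In particular, every complex number is the energy of a bounded regular KdV solution with at most $21$ solitons. The mass cannot be included in full, because $\Re s_1>0$.

\subsection{The complex modified Korteweg-de Vries equation}

With the same dispersion relation, the equation $v_t+24v^2v_x+v_{xxx}=0$ is solved by
\begin{equation}
v=\frac1{2i}\Big(\ln\frac{\tau_+}{\tau_-}\Big)_x,\qquad\text{with}\qquad2(\ln\tau_\pm)_{xx}=4v^2\pm2iv_x .
\end{equation}
The second relation is the Miura transformation. It shows that $v$ is regular exactly when neither $\tau_+$ nor $\tau_-$ has a real zero. Inserting it into \eqref{charges} gives the mKdV charges, the first two being
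\begin{equation}
\int v^2dx=\frac{s_1}{2},\qquad E=\int\Big(\frac12v_x^2-2v^4\Big)dx=-\frac{s_3}{12}.
\end{equation}
Since $\delta$-regularity controls both $\tau_+$ and $\tau_-$, the results of section 2.1 apply unchanged. The solution \eqref{six} on the arc \eqref{arc} has
\begin{equation}
\Im E=\frac{\kappa_I}{6(4\kappa_I^2-1)^3}\,\varepsilon^2+O(\varepsilon^4),
\end{equation}
and every complex number is the energy of a bounded regular solution with at most $14$ solitons. This completes the proof of C.

\subsection{The complex sine-Gordon equation}

We write the equation as
\begin{equation}
\phi_{xt}=\phi_{XX}-\phi_{TT}=\sin\phi,\qquad x=\frac{X+T}2,\qquad t=\frac{X-T}2 .
\end{equation}
The Hamiltonian density is the one used in \cite{CF}. We integrate it at fixed laboratory time $T$, which gives the conserved energy. Together with the momentum we have
\begin{equation}
\mathcal H=\frac14(\phi_x^2+\phi_t^2)+1-\cos\phi,\qquad E=\int\mathcal H\,dX,\qquad P=-\int\phi_T\phi_X\,dX .
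\end{equation}

\subsubsection{Real energies from regular multi-soliton solutions}

The multi-soliton solutions are $\phi=-2i\ln(\tau_+/\tau_-)$ with $\eta_j=k_jx+t/k_j+\mu_j$, that is
\begin{equation}
p=\frac12\Big(k+\frac1k\Big),\qquad q=\frac12\Big(k-\frac1k\Big).\label{pq}
\end{equation}
Hirota's bilinear equations imply that $\Lambda=2\ln(\tau_+\tau_-)$ satisfies
\begin{equation}
\Lambda_{xx}=\frac12\phi_x^2,\qquad\Lambda_{tt}=\frac12\phi_t^2,\qquad\Lambda_{xt}=1-\cos\phi ,\label{Lam}
\end{equation}
and these identities survive the degenerate limits. By the first of them, $\phi$ is regular exactly when $\tau_\pm$ have no real zeros. They also give $\mathcal H=2\Lambda_{XX}$ and $\phi_T\phi_X=2\Lambda_{XT}$. Evaluating the boundary terms we obtain
\begin{equation}
E-P=8s_1,\qquad E+P=8s_{-1}.\label{EP}
\end{equation}
For generic complex wave numbers these expressions are not real.

Now let $k_j=\rho_je^{i\theta_j}$ with $|\theta_j|<\pi/2$. Then
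\begin{equation}
c_j=\frac{1-\rho_j^2}{1+\rho_j^2},\qquad\omega_j=\frac{2\rho_j}{1+\rho_j^2}\sin\theta_j .\label{cw}
\end{equation}
Solitons with a common velocity thus have a common modulus $\rho$, and for a regular solution Lemma \ref{bal} states that $\sum N_j\sin\theta_j=0$ within each such group. The group therefore contributes $\rho^{\pm1}\sum N_j\cos\theta_j$ to $s_{\pm1}$, which is real and positive. Summing over the velocities,
\begin{equation}
E=\sum_c\frac{\mathcal M_c}{\sqrt{1-c^2}},\qquad P=\sum_c\frac{c\,\mathcal M_c}{\sqrt{1-c^2}},\qquad\mathcal M_c=8\sum_{j:\,c_j=c}N_j\cos\theta_j>0 .
\end{equation}
This proves the first part of A. The sum of frequencies that must vanish to avoid singularities is proportional to the quantity that would make the energy and momentum complex.

\subsubsection{Real energies from non-radiating solutions}

We now drop the soliton Ansatz. A smooth complex solution on $\R^2$ is called \emph{non-radiating} if its derivatives of each positive order are bounded and
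\begin{equation}
|\sin(\phi/2)|+|\phi_X|+|\phi_T|\le\sum_{l=1}^Mw\big(X-X_l(T)\big).\label{nonrad}
\end{equation}
Here $X_1,\dots,X_M$ are Lipschitz functions, and $w$ is continuous, even, integrable and nonincreasing on $[0,\infty)$. We show that $E$ and $P$ are real and $E\ge|P|$. Rigidity of non-dispersing solutions is a familiar theme for real equations \cite{MM}. For complex fields, however, there is no symmetry of the spectrum to appeal to.

We begin with $M=1$ and use the standard linear problem \cite{AKNS,FT},
\begin{equation}
\Psi_X=\Big(\frac p2\sigma_3+Q_+\Big)\Psi,\qquad\Psi_T=\Big(\frac q2\sigma_3+Q_-\Big)\Psi,\qquad Q_\pm=\frac{\phi_x}4J\pm\frac{(\cos\phi-1)\sigma_3+\sin\phi\,\sigma_1}{4k}.\label{lax}
\end{equation}
Here $J=-i\sigma_2$, the $\sigma_j$ are the Pauli matrices, and $p,q$ are given by \eqref{pq} in terms of a spectral parameter $k$. By \eqref{nonrad}, the matrices $Q_\pm$ are bounded by a multiple of $(1+|k|^{-1})\,w(X-X_1(T))$.

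The construction of Jost solutions by Volterra equations needs only this integrability, and not the reality of $\phi$. With $\Theta=pX+qT$, it gives solutions
\[
\Psi_-\sim e^{\Theta/2}\binom10\quad(X\to-\infty),\qquad\Psi_+\sim e^{-\Theta/2}\binom01\quad(X\to+\infty).
\]
They are analytic for $\Re k>0$ and continuous for $\Re k\ge0$, $k\ne0$. They solve both equations in \eqref{lax}, since $Q_-\to0$ as $|X|\to\infty$ locally uniformly in $T$, so that the evolution in $T$ preserves these asymptotics. The map $\Psi(k)\to J\Psi(-k)$ takes solutions to solutions. Hence
\begin{equation}
a(k)=\det\big(\Psi_-(k),\Psi_+(k)\big),\qquad b(k)=\det\big(-J\Psi_+(-k),\Psi_-(k)\big)
\end{equation}
are independent of $X$ and $T$. The function $b$ is defined for imaginary $k\ne0$, where the relation $\det(\Psi_-(k),J\Psi_-(-k))=1$ becomes
\begin{equation}
a(k)a(-k)+b(k)b(-k)=1 .\label{unit}
\end{equation}

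The Neumann series shows that $a\to1$ as $k\to\infty$ in the closed half-plane. For real $k\to+\infty$ its first two terms give
\begin{equation}
a(k)=1-\frac1{4k}\int\Big(1-\cos\phi+\frac12\phi_x^2\Big)dX+o(k^{-1})=1-\frac{E-P}{4k}+o(k^{-1}).\label{ainf}
\end{equation}
The substitution $\Psi=e^{\phi J/2}\hat\Psi$ turns \eqref{lax} into the same system with $(k,x,t,\phi)$ replaced by $(1/k,t,x,-\phi)$, and $e^{\phi J/2}$ tends to $\pm1$ at either end of the line. This replacement reverses the sign of $P$. So $a$ extends continuously to $k=0$ with $a(0)=\pm1$, and for real $k\to0^+$
\begin{equation}
a(k)=a(0)\Big[1-\frac{E+P}4k+o(k)\Big].\label{azero}
\end{equation}

To exploit the localization we follow the world-line. Let $\Theta_1(k,T)=pX_1(T)+qT$, and let $f_\mp(k,T)$ be the value of $e^{\mp\Theta/2}\Psi_\mp$ at $X=X_1(T)$. In the variable $X-X_1(T)$ the Volterra kernels are dominated by one integrable function for all $T$. Consequently, on compact sets of $k\ne0$ and uniformly in $T$, the $f_\mp$ are bounded and equicontinuous in $k$. They are also bounded away from zero. Indeed, the normalized Jost solutions are close to unit vectors at a fixed distance from the world-line, and the coefficients of \eqref{lax} are bounded in between.

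It follows first that $b$ vanishes. The functions
\[
b(k)e^{-\Theta_1(k,T)}=\det\big(-Jf_+(-k,T),f_-(k,T)\big)
\]
of imaginary $k$ are equicontinuous, uniformly in $T$. If $b(k_0)\ne0$, then $|e^{\Theta_1(k,T)-\Theta_1(k_0,T)}-1|<1$ for all $T$ and all $k$ in an interval around $k_0$. By continuity in $k$, the imaginary exponent
\[
\big(p(k)-p(k_0)\big)X_1(T)+\big(q(k)-q(k_0)\big)T
\]
then has modulus less than $\pi/3$. Three distinct points of the conic $p^2-q^2=1$ are not collinear. So two values of $k$ give linearly independent conditions, which force $T$ to be bounded. This is absurd, and therefore $b\equiv0$.

By \eqref{unit}, $a$ has no zeros on the imaginary axis. It thus has finitely many zeros $k_j$ in the right half-plane, which we list with multiplicity. The quotient $g$ of $a$ by $\prod_j(k-k_j)/(k+k_j)$ has no zeros in the closed half-plane and satisfies $g(k)g(-k)=1$ on the axis. This relation continues $g$ to a bounded entire function, so $g=1$. Comparing $a(k)=\prod_j(k-k_j)/(k+k_j)$ with \eqref{ainf} and \eqref{azero} yields
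\begin{equation}
E\mp P=8\sum_jk_j^{\pm1}.\label{trace}
\end{equation}
If there are no zeros, then $E=P=0$ and we are done.

At a zero we have $\Psi_-=\gamma_j\Psi_+$ with a constant $\gamma_j\ne0$, that is $f_-=\gamma_je^{-\Theta_1}f_+$. The two-sided bounds on $f_\mp$ show that $\Re\Theta_1(k_j,T)$ is bounded in $T$. In the notation of \eqref{cw} this means $X_1(T)=c_jT+O(1)$. Hence all $k_j=\rho e^{i\theta_j}$ have the same modulus $\rho$ and the same velocity $c$.

A virial identity now replaces Lemma \ref{bal}. From $\mathcal H_T=(\phi_T\phi_X)_X$ we obtain for any $R>0$
\begin{equation}
\frac d{dT}\int R\tanh\Big(\frac{X-cT}R\Big)\mathcal H\,dX=-\int\operatorname{sech}^2\Big(\frac{X-cT}R\Big)\big(\phi_T\phi_X+c\mathcal H\big)\,dX .
\end{equation}
The integral on the left is bounded in $T$, so the right-hand side has time average zero. As $R\to\infty$, the right-hand side converges to $P-cE$ uniformly in $T$. Thus $P=cE$. By \eqref{trace} and \eqref{cw} this says that $\sum_j\sin\theta_j=0$, and therefore
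\[
E\mp P=8\rho^{\pm1}\sum_j\cos\theta_j>0 .
\]

The general case follows by induction on $M$. If all differences $X_l-X_{l'}$ are bounded, \eqref{nonrad} holds with $M=1$ and a larger $w$. Otherwise there are times $T_n$ along which each difference converges or diverges, and at least one diverges. This divides the world-lines into at least two groups whose mutual distances tend to infinity.

For each group we select a member $X_l$ and consider $\phi(X+X_l(T_n),T+T_n)$, shifted by a multiple of $2\pi$ so that it is bounded at the origin. By the Arzel\`a--Ascoli theorem a subsequence converges locally, with all derivatives, to a solution. The translated world-lines of the group converge to Lipschitz curves, while the others escape to infinity. The limit is therefore non-radiating with fewer than $M$ world-lines. By \eqref{nonrad} and dominated convergence, the conserved quantities $E$ and $P$ of $\phi$, evaluated at the times $T_n$, equal the sums of those of the limits. These are real with $E\ge|P|$ by the induction hypothesis. This completes the proof of A.

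\subsubsection{Complex higher charges}

For multi-soliton solutions we have $2(\ln\tau_+)_{xx}=\phi_x^2/4+i\phi_{xx}/2$. Inserting this into \eqref{charges} shows that the $s_m$ with odd $m>0$ are local charges, and exchanging $x$ and $t$ gives those with $m<0$. As before, $\PT$-symmetry would make all of them real.

We apply Lemma \ref{sixlem} to the arc $\kappa=e^{i\theta}$, on which $c=0$, $\omega=\sin\theta$ and $\beta=\tan\theta$. The function $G_m=\sin m\theta$ is a polynomial of degree $|m|$ in $\omega$. We may therefore choose $\omega_0$ with $\beta\ge12$ and $G_m''(\omega_0)\ne0$ for all odd $|m|\ge3$. For small $\varepsilon$ the solution \eqref{six} is then a regular bound state with real energy and $\Im s_3\ne0$. Since the charges do not depend on the $\mu_j$, no shift of these constants can turn it into a regular $\PT$-symmetric solution.

Next we combine $2n$ rescaled copies of this solution, as in the derivation of \eqref{lin}, and let $m$ run through $\pm3,\dots,\pm(2n+1)$. The matrix $(\lambda_l^m)$ is a generalized Vandermonde matrix with distinct positive nodes, so it is invertible. The imaginary parts of these $2n$ charges thus fill a neighbourhood of the origin in $\R^{2n}$.

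Suppose that a finite sum $\sum_mg_ms_m$ is real on all regular multi-soliton solutions. The real one-soliton solutions show that all $g_m$ are real. Since $s_{\pm1}$ are real by A, the solutions just constructed show that $g_m=0$ for $|m|\ge3$. In view of \eqref{EP} this proves B.

\subsection{Affine Toda field theories}

The argument of section 2.3.1 uses only the relativistic dispersion relation and the form of the $\tau$-functions. Let $\alpha_0,\dots,\alpha_r\in\R^r$ be the simple roots of an affine algebra, with $\sum_an_a\alpha_a=0$ and $n_a>0$. The theory with imaginary coupling is $\phi_{xt}=\nabla V(\phi)$ with $V=\sum_an_a(1-e^{i\alpha_a\cdot\phi})$. Its energy and momentum are defined as above, with $V$ in place of $1-\cos\phi$. Its Hirota form is \cite{Hol,OTU}
\begin{equation}
\phi=i\sum_a\frac{2\alpha_a}{\alpha_a^2}\ln\tau_a,\qquad\frac2{\alpha_a^2}(\ln\tau_a)_{xt}=n_a\big(1-e^{i\alpha_a\cdot\phi}\big).
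\end{equation}
We consider the multi-soliton solutions for which every $\tau_a$ has the form \eqref{gen}, with degrees $N_{aj}$ and $\eta_j=m_j(k_jx+t/k_j)+\mu_j$. Here $m_j>0$ are the particle masses and the $k_j=\rho_je^{i\theta_j}$ are arbitrary in the right half-plane.

The function $\Lambda=\sum_a(2/\alpha_a^2)\ln\tau_a$ satisfies $\Lambda_{xt}=V$. The equation of motion gives $(\phi_x^2/2)_t=V_x$, so $\Lambda_{xx}-\phi_x^2/2$ does not depend on $t$. It vanishes as $t\to-\infty$, hence identically, and the same holds with $x$ and $t$ exchanged. Thus \eqref{Lam} remains valid with $V$ in place of $1-\cos\phi$. It follows that the $\tau_a$ of a regular solution have no real zeros, and that
\begin{equation}
E\mp P=2\sum_j\mathcal M_jk_j^{\pm1},\qquad\mathcal M_j=m_j\sum_a\frac{2N_{aj}}{\alpha_a^2},
\end{equation}
in agreement with \cite{OTU}. Lemma \ref{bal}, applied to each $\tau_a$, gives $\sum N_{aj}m_j\sin\theta_j=0$ within every group of equal velocity. Summing over $a$ with the weights $2/\alpha_a^2$ gives $\sum\mathcal M_j\sin\theta_j=0$ within the group. Hence every regular solution of this kind has real energy and momentum with $E>|P|$, whatever its complex rapidities.

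\section{Conclusions}

We have determined whether regularity implies real energies for the multi-solitons of the complex KdV, mKdV and sine-Gordon equations with unrestricted wave numbers. In all three cases regularity requires the internal frequencies of solitons with a common velocity to cancel. For a relativistic dispersion relation this cancellation is precisely what makes the energy and momentum real. For the sine-Gordon equation the same conclusion holds for every non-radiating solution. This mechanism is independent of $\PT$-symmetry, since it leaves the imaginary parts of all higher charges free.

For the KdV and mKdV equations the cancellation only relates $\Im s_3$ to $\Im s_1$ within a single bound state. The energies of bounded regular solutions then fill the complex plane. So the reality statements of \cite{CF,CCF} for these equations do not extend to all regular multi-soliton solutions.

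Some questions remain open. The smallest number of solitons in a regular KdV or mKdV solution with non-real energy lies between three and six, and we have not determined it. We have proved the statement on non-radiating solutions only for the sine-Gordon equation, although we expect it to hold for all affine Toda theories. Finally, we have not treated the periodic solutions and complex coupling constants of \cite{CFB}.

\begin{thebibliography}{99}
\bibitem{AF} A.~Fring, $\PT$-symmetric deformations of the Korteweg-de Vries equation, J. Phys. A40 (2007) 4215.
\bibitem{CF} J.~Cen and A.~Fring, Complex solitons with real energies, J. Phys. A49 (2016) 365202, arXiv:1602.05465.
\bibitem{CoF} F.~Correa and A.~Fring, Regularized degenerate multi-solitons, JHEP 09 (2016) 008.
\bibitem{CCF2} J.~Cen, F.~Correa and A.~Fring, Degenerate multi-solitons in the sine-Gordon equation, J. Phys. A50 (2017) 435201.
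\bibitem{CCF} J.~Cen, F.~Correa and A.~Fring, Time-delay and reality conditions for complex solitons, J. Math. Phys. 58 (2017) 032901.
\bibitem{Hol} T.~Hollowood, Solitons in affine Toda field theories, Nucl. Phys. B384 (1992) 523.
\bibitem{OTU} D.~I.~Olive, N.~Turok and J.~W.~R.~Underwood, Solitons and the energy-momentum tensor for affine Toda theory, Nucl. Phys. B401 (1993) 663; Affine Toda solitons and vertex operators, hep-th/9305160.
\bibitem{Free} M.~Freeman, Conserved charges and soliton solutions in affine Toda theory, Nucl. Phys. B433 (1995) 657.
\bibitem{CFT} F.~Correa, A.~Fring and T.~Taira, Linearly stable and unstable complex soliton solutions with real energies in the Bullough-Dodd model, arXiv:2110.06825.
\bibitem{CFB} A.~Cavaglia, A.~Fring and B.~Bagchi, $\PT$-symmetry breaking in complex nonlinear wave equations and their deformations, arXiv:1103.1832.
\bibitem{SYZ} Y.-Y.~Sun, J.-M.~Yuan and D.-J.~Zhang, Solutions to the complex Korteweg-de Vries equation: blow-up solutions and non-singular solutions, arXiv:1305.3076.
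\bibitem{BW} J.~L.~Bona and F.~B.~Weissler, Pole dynamics of interacting solitons and blowup of complex-valued solutions of KdV, Nonlinearity 22 (2009) 311.
\bibitem{KS} S.~P.~Khastgir and R.~Sasaki, Instability of solitons in imaginary coupling affine Toda field theory, hep-th/9507001.
\bibitem{Yang} J.~Yang, General $N$-solitons and their dynamics in several nonlocal nonlinear Schr\"odinger equations, arXiv:1712.01181.
\bibitem{Hirota} R.~Hirota, Phys. Rev. Lett. 27 (1971) 1192; J. Phys. Soc. Japan 33 (1972) 1456 and 1459.
\bibitem{JT} B.~Jessen and H.~Tornehave, Mean motions and zeros of almost periodic functions, Acta Math. 77 (1945) 137.
\bibitem{Wad} M.~Wadati, The modified Korteweg-de Vries equation, J. Phys. Soc. Japan 34 (1973) 1289.
\bibitem{Dickey} L.~A.~Dickey, \emph{Soliton Equations and Hamiltonian Systems}, 2nd ed., World Scientific, 2003.
\bibitem{GKUE} V.~S.~Gerdjikov, D.~J.~Kaup, I.~M.~Uzunov and E.~G.~Evstatiev, Asymptotic behavior of $N$-soliton trains of the nonlinear Schr\"odinger equation, Phys. Rev. Lett. 77 (1996) 3943.
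\bibitem{GEI} V.~S.~Gerdjikov, E.~G.~Evstatiev and R.~I.~Ivanov, The complex Toda chains and the simple Lie algebras: solutions and large time asymptotics, solv-int/9712004 and solv-int/9909020.
\bibitem{Gross} E.~Grosswald, \emph{Bessel Polynomials}, Lecture Notes in Mathematics 698, Springer, 1978.
\bibitem{MM} Y.~Martel and F.~Merle, Asymptotic stability of solitons for subcritical generalized KdV equations, Arch. Ration. Mech. Anal. 157 (2001) 219.
\bibitem{AKNS} M.~J.~Ablowitz, D.~J.~Kaup, A.~C.~Newell and H.~Segur, The inverse scattering transform: Fourier analysis for nonlinear problems, Stud. Appl. Math. 53 (1974) 249.
\bibitem{FT} L.~D.~Faddeev and L.~A.~Takhtajan, \emph{Hamiltonian Methods in the Theory of Solitons}, Springer, 1987.
\end{thebibliography}

\end{document}
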